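\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}\,}
\newcommand{\head}[1]{\vspace{.2cm}\noindent{\bf #1}\vspace{.2cm}}
\newcommand{\state}[2]{\vspace{.15cm}\noindent{\bf #1.} {\em #2}\vspace{.15cm}}

\begin{document}

\title{The Generalized Eigenstate Thermalization Hypothesis without Typicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Eigenstate Thermalization Hypothesis (ETH) describes products of any number of
matrix elements: simple loops give free cumulants, cactus diagrams factorize, and the other diagrams
are negligible. Existing derivations assume that operators are typical under random rotations.
We show that, for any Hamiltonian, the errors in these statements are bounded linearly by the
variance of diagonal elements and the fourth moment of off-diagonal elements of products of the
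operators. We then prove that both quantities are $O(1/N)$ for translation-invariant lattices of $N$
spins with exponentially decaying thermal correlations, which include all finite-range chains at all
nonzero temperatures. The window-averaged ansatz thus becomes a theorem, at every order and for
almost every eigenstate. The rate $1/N$ is optimal. If the spectrum has no resonances,
out-of-time-order correlators of all orders vanish at late times as $N\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The Eigenstate Thermalization Hypothesis \cite{deutsch,srednicki} says that, in the energy
eigenbasis, the diagonal elements of a local operator are thermal and the off-diagonal ones are
small. Out-of-time-order correlators (OTOC) depend also on correlations between these elements.
To describe them, Foini and Kurchan \cite{FK} proposed that for different indices
\begin{equation}
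\overline{A_{i_1i_2}A_{i_2i_3}\cdots A_{i_ni_1}}=e^{-(n-1)S(e_+)}\,
{\bf F}^{(n)}(e_{i_1}-e_{i_2},\dots,e_{i_{n-1}}-e_{i_n}),
\label{ansatz}
\end{equation}
where $S$ is the entropy and $e_+$ the mean of the $n$ energies. They argued further that a product
with repeated indices factorizes if its diagram is a `cactus' (a tree of loops), and does not
contribute to correlation functions otherwise. The bar may be read as an average over energy
windows, over perturbations of the Hamiltonian, or over random rotations of nearby eigenstates. Only
the first refers to a single Hamiltonian, and it is the one we use.

This `full' ETH has since been much developed. It implies that the ${\bf F}^{(n)}$ are Fourier
transforms of thermal free cumulants \cite{PFK}, and that operators become freely independent at
long times \cite{fava}. It has been tested numerically in chaotic chains \cite{PFP}, where both
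polynomial and exponential finite-size corrections are seen \cite{zhang}, and examined in integrable
and non-ergodic models \cite{pathak,alves}. The most complete derivation, which includes subleading
terms, is that of Vallini, Foini and Pappalardi \cite{VFP}. Like the original one, it assumes that
the operator has the statistics of a randomly rotated copy of itself.

Rigorous results are of two kinds. For $n=1$, translation invariance forces most diagonal elements
to be thermal; this is the weak ETH \cite{BKL,KLW,mori,HH}. For general $n$, the cactus structure is
known for unitarily invariant random matrices \cite{CDM}, with related results for other invariant
ensembles \cite{au,WZF}. Closest to us, Gorini, Jones, Kunisky and Pesenti \cite{GJKP} establish it
for deterministic real symmetric matrices that are delocalized, for instance $M\times M$ orthogonal
matrices with all entries below $M^{-1/2+o(1)}$. Bounds of this strength are unproved for
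interacting lattice Hamiltonians, and are false for some translation-invariant ones. We know of no
proof of the full ETH for a general class of local Hamiltonians.

Here we give one, for the averaged form of the hypothesis. We first reduce all orders to a condition
on pairs of eigenstates. The condition is a Gibbs average, it may vanish arbitrarily slowly, and it
is necessary as well as sufficient (Theorem 1). We then verify it for translation-invariant lattices
(Theorem 2), and apply the result to the OTOC (Theorem 3).

\head{Diagrams and cumulants}

Let $|i\rangle$ be an orthonormal eigenbasis of a finite-dimensional $H$, with energies $e_i$. Put
$\hbar=1$, $\rho=e^{-\beta H}/Z$, $p_i=e^{-\beta e_i}/Z$ and $\langle X\rangle=\Tr[\rho X]$.
We denote a shift in imaginary time by
\begin{equation}
X^{[s]}=\rho^sX\rho^{-s},\qquad (X^{[s]})_{ij}=(p_i/p_j)^sX_{ij}.
\end{equation}
Take operators $A_1,\dots,A_n$, not necessarily Hermitian. The coincidences among indices
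$i_1,\dots,i_n$ define a partition $\pi$ of the positions $1,\dots,n$, which we call their pattern.
The contribution of a pattern to an eigenstate expectation, and to a thermal one, is
\begin{equation}
D_\pi(i)=\sum_{\substack{i_1=i,\ i_2,\dots,i_n\\ \text{with pattern }\pi}}
(A_1)_{i_1i_2}(A_2)_{i_2i_3}\cdots(A_n)_{i_ni_1},\qquad D_\pi=\sum_ip_iD_\pi(i).
\label{D}
\end{equation}
The diagram $\Gamma_\pi$ has the blocks of $\pi$ as vertices. Its edge $a$ runs from the block of
$a$ to that of $a+1$ (mod $n$) and carries $A_a$.

A partition is {\em crossing} if there are $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in
another. The non-crossing partitions, $NC(n)$, are those whose diagram is a cactus. The loops of the
cactus form a partition $K(\pi)$ of the edges, the Kreweras complement, and $K$ is a bijection of
$NC(n)$ \cite{NS}. Thermal free cumulants are defined recursively by
\begin{equation}
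\langle A_1\cdots A_n\rangle=\sum_{\tau\in NC(n)}\ \prod_{\lambda\in\tau}\kappa(A_a:a\in\lambda),
\label{cum}
\end{equation}
with arguments always in increasing order. Following \cite{PFK}, the summed form of the full ETH is
the statement $D_\pi\simeq k_\pi$, where
\begin{equation}
k_\pi=\prod_{\lambda\in K(\pi)}\kappa(A_a:a\in\lambda)\quad\text{for }\pi\in NC(n),
\qquad\qquad k_\pi=0\quad\text{for }\pi\text{ crossing}.
\label{k}
\end{equation}
This contains the value of the simple loop, the factorization of cacti and the vanishing of the rest.

\section{Matrix elements and free cumulants}\label{sec:results}

We state the results here and prove them in Section \ref{sec:proof}. Define
\begin{equation}
V(X)=\sum_ip_i\,|X_{ii}-\langle X\rangle|^2,\qquad\qquad
Q(X)=\sum_{i\ne j}(p_i+p_j)\,|X_{ij}|^4 .
\end{equation}
Rescale the operators so that
\begin{equation}
\|A_a^{[s]}\|\le\tfrac12\qquad\text{for } s=0,\pm\tfrac12,\dots,\pm3 .
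\label{norm}
\end{equation}
Call a {\em letter} any $A_a^{[s]}$ or $(A_a^\dagger)^{[s]}$ with $s=0,\frac12,\dots,2$, and a
{\em word} any nonempty product of at most $2n$ letters. A {\em decorated word} is built from at
most $2n$ letters by taking products and diagonal parts, $X\to\diag X$, in any order.

\state{Theorem 1}{Let $H$ and its eigenbasis be arbitrary. Let $\eta$ be the maximum of $V+Q$ over
words, and $\eta'$ the maximum of $Q$ over decorated words. There is a constant $C_n$, depending only
on $n$, such that for every $\pi$
\begin{equation}
|D_\pi-k_\pi|\le C_n\,\eta,\qquad\qquad \sum_ip_i\,|D_\pi(i)-k_\pi|^2\le C_n\,\eta ,
\label{thm1}
\end{equation}
and for every crossing $\pi$
\begin{equation}
|D_\pi|\le C_n\,\eta' .
\label{thm1b}
\end{equation}}

The converse of (\ref{thm1}) is immediate. Indeed $V(X)$ is the error $D_\pi-k_\pi$ for the list
$(X,X^\dagger)$ with $i_1=i_2$, and $Q(X)$ is the sum of the diagrams $\{1,3\}\{2,4\}$ for the lists
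$(X,X^\dagger,X,X^\dagger)$ and $(X^\dagger,X,X^\dagger,X)$. Consider then a family of operators,
each bounded uniformly in the system size $N$, that is closed under products, adjoints and
imaginary-time shifts. {\em The relations $D_\pi=k_\pi+O(\epsilon_N)$ hold at all orders if and only
if $V(X)+Q(X)=O(\epsilon_N)$ for each member $X$ of the family.} The values of the higher cumulants
remain independent data, as stressed in \cite{FK}. It is the form of the ansatz that needs no
further hypothesis.

Equation (\ref{thm1b}) does not involve the diagonal fluctuations, which are usually polynomial in
$N$. If the decorated words obey $|W_{ij}|,|W_{ji}|\le\epsilon_i$ for $j\ne i$, then
$\eta'\le\frac12\sum_ip_i\epsilon_i^2$, because $\|W\|\le\frac12$. The ordinary ETH size
$\epsilon_i\sim e^{-S(e_i)/2}$ for these operators therefore suppresses every non-cactus diagram by
the thermal average of $e^{-S}$, with no assumption on signs or phases.

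\head{Lattice systems}

Consider spins $1/2$ on the periodic lattice $\mathbb Z_L^d$, with $N=L^d$. Let $H=\sum_x\theta_xh$,
where $\theta_x$ translates by $x$ and $h$ is a fixed Hermitian operator of finite support. We take a
common eigenbasis of $H$ and the translations; this is automatic if the spectrum is simple. Below,
$c$ and $C$ denote constants that do not depend on $N$ or on the times.

Let $B_r$ be the ball of radius $r$ around the origin. We require exponential clustering:
\begin{equation}
|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le c\,\|X\|\,\|Y\|\,e^{-r/c}
\qquad\text{for $X$ supported in $B_r$ and $Y$ outside $B_{2r}$}.
\label{clust}
\end{equation}
We say that $X$ has {\em range} $\ell\ge1$ if $\|X\|\le c$ and, for each $r$, $X$ is within
$ce^{-r/c\ell}$ in norm of an operator supported in $B_r$. An operator $O$ is {\em regular} if
$O^{[s]}$ has range $1$, uniformly for $|s|\le4$.

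These conditions are known to hold widely (Appendix \ref{app:loc}). For $d=1$ at every finite
$\beta$, and for any $d$ at small $\beta$, (\ref{clust}) is true and all local operators are regular.
For any $d$ and $\beta$, a local operator smeared in time with a Gaussian is regular.

\state{Theorem 2}{Assume (\ref{clust}). Let $A_a=O_a(t_a)^{[s_a]}$, with $O_a$ regular,
$|t_a|\le t$ and $0\le s_a\le1$. Then for every $n$ there is a $C$ such that for every $\pi$
\begin{equation}
|D_\pi-k_\pi|\le C\,\frac{(1+t)^d}{N},\qquad\qquad
\sum_ip_i\,|D_\pi(i)-k_\pi|^2\le C\,\frac{(1+t)^d}{N}.
\label{thm2}
\end{equation}}

No property of the spectrum or of chaos is assumed. The bounds are small for all times $t\ll L$. The
second one says that the diagrams are self-averaging: at fixed times, $D_\pi(i)$ is within $\epsilon$
of $k_\pi$ except on eigenstates of total Gibbs weight $O(1/N\epsilon^2)$.

\head{Averages over energy windows}

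Let us recover (\ref{ansatz}) for a regular $A$. Choose $A_a=A(t_a)^{[a/n]}$ with $t_n=0$. The shifts
multiply each term of (\ref{D}) by $e^{\beta(e_{i_1}-e_+)}$, which reproduces the evenly split Gibbs
measure of \cite{FK,mss}. Fix $i_1=i$ and give the choices of different indices the weights
\begin{equation}
w=e^{\beta(e_i-e_+)}\prod_{a=1}^{n-1}g_\Delta(e_{i_a}-e_{i_{a+1}}-\omega_a),\qquad
g_\Delta(x)=\int\frac{dt}{2\pi}\,e^{ixt-\Delta^2t^2/2},\qquad 0<\Delta\le1 .
\end{equation}
Let the bar be the average with these weights, and {\em define} $e^{(n-1)S}=\sum w$. This counts the
levels in $n-1$ windows. It reduces to $e^{(n-1)S(e_+)}$ when the level density is smooth with
$S'=\beta$, but we do not need that. The sum $\sum w\,A_{i_1i_2}\cdots A_{i_ni_1}$ is a Gaussian time
integral of the simple loop $D_\pi(i)$, so that
\begin{align}
\overline{A_{i_1i_2}\cdots A_{i_ni_1}}&=e^{-(n-1)S}\left[{\bf F}^{(n)}_\Delta(\omega)+r_i(\omega)\right],
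\label{window}\\
{\bf F}^{(n)}_\Delta(\omega)&=\int\prod_{a=1}^{n-1}\left(\frac{dt_a}{2\pi}\,
e^{-i\omega_at_a-\Delta^2t_a^2/2}\right)\kappa(A_1,\dots,A_n).
\end{align}
The function ${\bf F}^{(n)}_\Delta$ is smooth, independent of $i$ and bounded uniformly in $N$.
Integrating (\ref{thm2}) over the times, with Minkowski's inequality for the second bound, we obtain
uniformly in $\omega$
\begin{equation}
\Big|\sum_ip_i\,r_i\Big|\le\frac{C}{N\Delta^{n-1+d}},\qquad\qquad
\sum_ip_i\,|r_i|^2\le\frac{C}{N\Delta^{2(n-1)+d}} .
\end{equation}
{\em The ansatz (\ref{ansatz}) thus holds around almost every eigenstate, with windows that may
shrink as a power of $N$.}

\head{Optimality}

Three examples show that the dependence on $N$ and the symmetry assumption cannot be improved.

{\em i)} For the energy density, $h_{ii}=e_i/N$. The error in the factorization of $h_{ii}h_{ii}$ is
then exactly $(\langle H^2\rangle-\langle H\rangle^2)/N^2$. This is of order $1/N$ whenever the energy
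variance is extensive, even in a chaotic system (cf.\ \cite{HBZ,zhang}).

{\em ii)} Take $H=\sum_x\sigma^z_x$ at $\beta=0$, with the basis obtained by Fourier transforming
each translation orbit of spin configurations. Every row of $A=\sigma^z_0$ has unit norm and at most
$N$ nonzero entries, so $\sum_j|A_{ij}|^4\ge1/N$. The diagonal element is the magnetization density,
whose fourth moment is at most $3/N^2$. Hence $D_{\{1,3\}\{2,4\}}\ge1/N-3/N^2$.

{\em iii)} For $H=\sum_xb_x\sigma^z_x$ with generic fields, (\ref{clust}) holds but translation
invariance does not. Each row of $\sigma^x_0$ has a single nonzero entry, and $D_{\{1,3\}\{2,4\}}=1$.

\section{Diagrams without `typicality'}\label{sec:proof}

Write $\sigma\ge\pi$ if each block of $\sigma$ is a union of blocks of $\pi$. It is easier to work
with the sums in which different blocks are allowed to carry the same index,
\begin{equation}
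T_\pi(i)=\sum_{\sigma\ge\pi}D_\sigma(i),\qquad\qquad
D_\pi(i)=\sum_{\sigma\ge\pi}\mu(\pi,\sigma)\,T_\sigma(i),
\label{mobius}
\end{equation}
and $T_\pi=\sum_ip_iT_\pi(i)$. The first relation is triangular, and the M\"obius function $\mu$ that
inverts it depends only on the partitions. Passing between these two kinds of sums and centering the
operators are standard steps \cite{CDM,WZF,GJKP}. The estimates that make them work here are the
three lemmas below. We abbreviate
\begin{equation}
\nu(X)=\sum_ip_i|X_{ii}|^2+Q(X).
\end{equation}
If $\|X\|\le1$, both $\sum_{ij}p_i|X_{ij}|^4$ and $\sum_{ij}p_j|X_{ij}|^4$ are at most $\nu(X)$.

\subsection{Four-connected diagrams}

Call a graph {\em four-connected} if every division of its vertices into two nonempty sets is crossed
by at least four edges, regardless of orientation. Self-loops and multiple edges are allowed, and a
graph with one vertex qualifies. Such diagrams are small even without cancellations.

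\state{Lemma 1}{Let a four-connected graph have at least two edges. Let each edge $\gamma$, from
vertex $\gamma_-$ to vertex $\gamma_+$, carry a matrix with $\|X_\gamma^{[s]}\|\le1$ for
$s=0,\pm\frac12$. Then for any vertex $o$, summing freely over one index per vertex,
\begin{equation}
\sum p_{i_o}\prod_\gamma\big|(X_\gamma)_{i_{\gamma_-}i_{\gamma_+}}\big|\le\max_\gamma\nu(X_\gamma).
\label{lem1}
\end{equation}}

{\em Proof.} By the theorem of Tutte and Nash-Williams \cite{tutte}, a multigraph has two
edge-disjoint spanning trees if every partition of its vertices into $r\ge2$ classes is crossed by at
least $2(r-1)$ edges. In our graph at least $4r/2=2r$ edges cross. We may therefore set aside two
edges and still find two such trees among the others (a known consequence, see \cite{catlin}). Adding
one of the two edges to each tree gives edge-disjoint connected spanning subgraphs $U_1,U_2$, each
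with exactly one cycle.

Bound the entries on all remaining edges by $1$. By the Cauchy--Schwarz inequality, the left side of
(\ref{lem1}) is at most $\sqrt{\Sigma(U_1)\Sigma(U_2)}$, where
\begin{equation}
\Sigma(U)=\sum p_{i_o}\prod_{\gamma\in U}\big|(X_\gamma)_{i_{\gamma_-}i_{\gamma_+}}\big|^2 .
\end{equation}
For each edge the matrix $P_{ij}=|X_{ij}|^2$ satisfies
\begin{equation}
\sum_jP_{ij}\le1,\qquad\sum_iP_{ij}\le1,\qquad\sum_ip_iP_{ij}\le p_j,\qquad\sum_jP_{ij}\,p_j\le p_i .
\label{stoch}
\end{equation}
The last two say that the columns of $X^{[1/2]}$ and the rows of $X^{[-1/2]}$ have norm at most one.
Summing over the index of a vertex of degree one therefore removes that vertex without lowering the
bound. If the vertex carried the weight $p$, the weight passes to its neighbour. Repeating this leaves
only the cycle, of length $l$, and $\Sigma(U)\le\Tr[\rho P_1\cdots P_l]$, where some of the $P$ may be
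transposed.

If $l=1$, this is $\sum_ip_i|X_{ii}|^2\le\nu(X)$. If $l\ge2$, the first two bounds in (\ref{stoch})
give $\|P\|\le1$ (Schur's test). With $\|\cdot\|_2$ the Hilbert--Schmidt norm,
\begin{equation}
\Tr[\rho P_1\cdots P_l]\le\|\rho^{1/2}P_1\|_2\,\|P_l\,\rho^{1/2}\|_2\le\max_\gamma\nu(X_\gamma).
\qquad\square
\end{equation}

\subsection{Diagrams with every index repeated}

An {\em arc} is a nonempty proper set of cyclically consecutive positions. It is {\em closed} if it is
a union of blocks of $\pi$. The complement of a closed arc is a closed arc. A {\em singleton} is a block
with one element.

\state{Lemma 2}{If $\pi$ has no singleton and $\|X_a^{[s]}\|\le1$ for $s=-\frac12,0,\dots,\frac32$, then
\begin{equation}
|T_\pi(X_1,\dots,X_n)|\le\max_a\ \max_{s=0,\frac12,1}\nu(X_a^{[s]}).
\end{equation}}

{\em Proof.} The number of edges of $\Gamma_\pi$ that join a proper set of blocks to its complement is
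twice the number of maximal arcs this set occupies. If there is no closed arc, $\Gamma_\pi$ is thus
four-connected. It has $n\ge2$ edges, and Lemma 1 applies.

Otherwise choose a minimal closed arc $I$, and a minimal closed arc $J$ inside its complement. Let $u$
and $v$ be their first positions. We move half of the Gibbs weight to each, using
\begin{equation}
p_{i_1}=p_{i_u}^{1/2}\,p_{i_v}^{1/2}\prod_{a<u}\Big(\frac{p_{i_a}}{p_{i_{a+1}}}\Big)^{1/2}
\prod_{a<v}\Big(\frac{p_{i_a}}{p_{i_{a+1}}}\Big)^{1/2}.
\end{equation}
This replaces each $X_a$ by $\tilde X_a=X_a^{[s]}$ for some $s\in\{0,\frac12,1\}$.

Let $u'$ be the last position of $I$. Define $(Y_I)_{jk}$ as the product of the elements of
$\tilde X_u,\dots,\tilde X_{u'-1}$, summed over the indices in $I$ that are constant on blocks and
have $i_u=j$, $i_{u'}=k$. Define $Y_J$ likewise. The other blocks lie entirely outside $I\cup J$.
Write their constraints as products of Kronecker deltas, and use
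$\delta_{jk}=\mathbb E[\varepsilon_j\varepsilon_k]$ with a fresh family of independent random signs
for each delta. Then
\begin{equation}
|T_\pi|=\big|\mathbb E\,\Tr[\rho^{1/2}Y_I\,R\,\rho^{1/2}Y_J\,R']\big|
\le\|\rho^{1/2}Y_I\|_2\,\|\rho^{1/2}Y_J\|_2 ,
\label{two}
\end{equation}
since $R$ and $R'$ are products of matrices $\tilde X_a$ and diagonal sign matrices, and have norm at
most one.

The square $\|\rho^{1/2}Y_I\|_2^2=\sum_{jk}p_j|(Y_I)_{jk}|^2$ is at most a sum of the form
(\ref{lem1}). Its graph consists of two copies of the diagram of $I$, glued at the blocks of $u$ and
$u'$. It has at least two edges, since $I$ is not a singleton. It remains to check that it is
four-connected.

Colour the blocks in $I$ with two colours, using both. If the colour changed at most twice along $I$,
one colour would occupy a closed arc smaller than $I$. So it changes at least three times, and by
parity at least four times if $u$ and $u'$ have the same colour. Now colour the glued graph, using both
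colours. If $u$ and $u'$ differ, each copy supplies at least three crossing edges. If they agree, some
copy contains both colours and supplies at least four. Lemma 1 therefore bounds the square of each
factor in (\ref{two}). $\square$

\subsection{General diagrams}

We now prove Theorem 1. The map $K$ extends to all partitions: put two edges in the same class of
$K(\pi)$ if removing both disconnects $\Gamma_\pi$. Define the product of moments
\begin{equation}
M_\pi=\prod_{\lambda\in K(\pi)}\Big\langle\prod_{a\in\lambda}A_a\Big\rangle .
\end{equation}
We use the following facts, proved in Appendix \ref{app:count}.
\begin{itemize}
\item[(a)] There is a unique $\hat\pi\in NC(n)$ with $K(\hat\pi)=K(\pi)$. A non-crossing $\sigma$
satisfies $\sigma\ge\pi$ if and only if $\sigma\ge\hat\pi$. Moreover $M_\pi=\sum_{\sigma\ge\pi}k_\sigma$.
\item[(b)] If $\pi$ has no singleton, neither has $\hat\pi$, and $K(\pi)$ has at least one.
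\item[(c)] Each of the following moves on a list $(W_1,\dots,W_m)$, $m\ge2$, and on its partition
leaves $T_\pi$, $T_{\hat\pi}$ and $M_\pi$ unchanged.

{\em Rotation:} pass to $(W_2,\dots,W_m,W_1^{[1]})$ and relabel the positions cyclically.

{\em Merging:} if $\{a\}$ is a singleton and $a\ge2$, delete position $a$ and replace $W_{a-1},W_a$ by
their product.

{\em Contraction:} if $W_a$ is the identity, delete it and fuse positions $a$ and $a+1$, joining their
blocks.
\end{itemize}

Start from either of the lists $(A_1,\dots,A_n)$ and $(A_1,\dots,A_n,A_n^\dagger,\dots,A_1^\dagger)$.
Call a list of words {\em admissible} if it has at most $2n$ letters in total, and all of them have
$s=0$, except that those in the last word may have $s=1$. We show by induction on the length $m$ that
for admissible lists
\begin{equation}
|T_\pi-M_\pi|\le C_m\,\eta .
\label{TM}
\end{equation}
For $m=1$ the difference is zero. Let $m\ge2$.

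If $\pi$ has a singleton $\{a\}$ with $a\ge2$, merge. If $\{1\}$ is a singleton, rotate and then merge,
which gives $(W_2,\dots,W_{m-1},W_mW_1^{[1]})$. In both cases the new list is admissible and shorter.

If there is no singleton, put $X_a=W_a-\langle W_a\rangle$. By (\ref{norm}) these satisfy the hypothesis
of Lemma 2, and $\nu(X_a^{[s]})=V(W_a^{[s]})+Q(W_a^{[s]})\le\eta$ for $s=0,\frac12,1$. Hence
$|T_\pi(X_1,\dots,X_m)|\le\eta$, while $M_\pi(X_1,\dots,X_m)=0$ by (b). Expand the multilinear quantity
$(T_\pi-M_\pi)(X_1,\dots,X_m)$. One term is $(T_\pi-M_\pi)(W_1,\dots,W_m)$. In each of the other
$2^m-1$ terms some entries are replaced by the identity, with a coefficient of modulus at most one. If
all are replaced, then $T_\pi=M_\pi=1$. Otherwise contraction gives a shorter admissible list. This
proves (\ref{TM}).

By (a), $k_\pi$ and $M_\pi$ are related just as $D_\pi$ and $T_\pi$ are. Thus
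\begin{equation}
D_\pi(i)-k_\pi=\sum_{\sigma\ge\pi}\mu(\pi,\sigma)\,[T_\sigma(i)-M_\sigma],
\label{inv}
\end{equation}
and averaging over $i$ gives the first bound in (\ref{thm1}).

For the second, note that $|T_\pi(i)|^2=T_{\pi'}(i)$ for the list
$(A_1,\dots,A_n,A_n^\dagger,\dots,A_1^\dagger)$. Here $\Gamma_{\pi'}$ is $\Gamma_\pi$ glued to a reversed
copy of itself at the block of position $1$. Removing a single edge never disconnects a closed walk. So
the classes of $K(\pi')$ are those of the two copies, and $M_{\pi'}=|M_\pi|^2$. Since $|M_\pi|\le1$,
\begin{equation}
\sum_ip_i|T_\pi(i)-M_\pi|^2=(T_{\pi'}-M_{\pi'})-2\,\mathrm{Re}\,[M_\pi^*(T_\pi-M_\pi)]
\le(C_{2n}+2C_n)\,\eta .
\end{equation}
Together with (\ref{inv}) this completes the proof of (\ref{thm1}).

To prove (\ref{thm1b}) we run the same induction on admissible lists of decorated words, for the claim
\begin{equation}
|T_\pi-T_{\hat\pi}|\le C_m\,\eta' .
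\label{TT}
\end{equation}
Singletons are removed as before. If there is none, put $X_a=W_a-\diag W_a$. Now
$\nu(X_a^{[s]})=Q(W_a^{[s]})\le\eta'$, so by (b) and Lemma 2 both $T_\pi$ and $T_{\hat\pi}$ are at most
$\eta'$ in modulus on this list. In the multilinear expansion, every term other than
$(W_1,\dots,W_m)$ has a diagonal entry. We multiply it into the next entry (into the previous one, if it
is the last) and leave the identity in its place, which changes no sum. Contraction then gives a shorter
admissible list, and (\ref{TT}) follows.

Finally, define numbers $d_\sigma$ that vanish for crossing $\sigma$ and solve the triangular system
$\sum_{\sigma\ge\tau}d_\sigma=T_\tau$, $\tau\in NC(n)$. By (a), $\sum_{\sigma\ge\pi}d_\sigma=T_{\hat\pi}$ for
every $\pi$. Hence $D_\pi-d_\pi=\sum_{\sigma\ge\pi}\mu(\pi,\sigma)(T_\sigma-T_{\hat\sigma})$. For crossing
$\pi$ this is (\ref{thm1b}). $\square$

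\subsection{Translation invariance}

The bound on $V$ below is the usual weak ETH argument \cite{BKL,KLW,HH}. The additional observation is
that off-diagonal elements are controlled by the diagonal elements of a product of two translates.

\state{Lemma 3}{Assume (\ref{clust}). If $X$ has range $\ell$, then $V(X)+Q(X)\le C\ell^d/N$.}

{\em Proof.} We may take $\langle X\rangle=0$. If $q_i$ is the momentum of $|i\rangle$, any operator
obeys $(\theta_xY)_{ij}=e^{i(q_i-q_j)\cdot x}Y_{ij}$. In particular $Y$ has the same diagonal as
$\bar Y=N^{-1}\sum_y\theta_yY$, and
\begin{equation}
\sum_ip_i|Y_{ii}|^2\le\langle\bar Y\bar Y^\dagger\rangle=\frac1N\sum_y\langle Y\,\theta_yY^\dagger\rangle .
\label{weak}
\end{equation}
Next, $(X\,\theta_xX^\dagger)_{ii}=\sum_j|X_{ij}|^2e^{i(q_j-q_i)\cdot x}$. Averaging its squared modulus
over $x$ gives
\begin{equation}
\frac1N\sum_x\big|(X\,\theta_xX^\dagger)_{ii}\big|^2=\sum_{j,k:\ q_j=q_k}|X_{ij}|^2|X_{ik}|^2
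\ \ge\ \sum_j|X_{ij}|^4 .
\end{equation}
Using (\ref{weak}) with $Y=X\,\theta_xX^\dagger$, we find
\begin{equation}
\sum_{ij}p_i|X_{ij}|^4\le\frac1{N^2}\sum_{x,y}
\big\langle X\,(\theta_xX^\dagger)\,(\theta_{x+y}X)\,(\theta_yX^\dagger)\big\rangle .
\label{four}
\end{equation}

Let $Y$ be a product of at most three translates of $X$ or $X^\dagger$, each by a distance at least $R$.
Then
\begin{equation}
|\langle XY\rangle|\le f(R)\equiv Ce^{-R/C\ell}.
\end{equation}
This is trivial for $R=0$. For $R>0$, truncate each factor to the ball of radius $r=\lfloor R/4\rfloor$
around its centre, at a cost $Ce^{-r/c\ell}$. The truncated $Y$ lies outside $B_{2r}$, and the truncated
$X$ has mean at most $ce^{-r/c\ell}$, so (\ref{clust}) gives the bound.

We have $\sum_xf(|x|)\le C\ell^d$. Equation (\ref{weak}) with $Y=X$ then gives $V(X)\le C\ell^d/N$. The
summand in (\ref{four}) is at most $f(|x|)+f(|y|)+f(|x+y|)$ in modulus, so (\ref{four}) is also at most
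$C\ell^d/N$. Adding the same estimate for $X^\dagger$ bounds $Q(X)$. $\square$

Theorem 2 follows. Regularity lets us impose (\ref{norm}) by a rescaling independent of $N$ and $t$. By
the Lieb--Robinson bound every word has range $1+t$ (Appendix \ref{app:loc}). Lemma 3 gives
$\eta\le C(1+t)^d/N$, and we apply (\ref{thm1}). $\square$

\section{Out of time order correlators}

\subsection{Finite times}

Let $A$ be regular with $\langle A\rangle=0$, and consider
$O_\beta(t,0,t,0)=\Tr[(\rho^{1/4}A(t)\rho^{1/4}A)^2]$. It is the sum of the $D_\pi$ over all patterns,
for the list $(A(t)^{[1/4]},A^{[1/2]},A(t)^{[3/4]},A^{[1]})$. Call $D_\beta(t,0,t,0)$ the term with four
different indices, as in \cite{FK}. Among the other patterns, only the two cacti made of two loops of
length two have $k_\pi\neq0$. Under the conditions of Theorem 2,
\begin{equation}
O_\beta(t,0,t,0)=D_\beta(t,0,t,0)+G(t)^2+G(-t)^2+O\!\left(\frac{(1+|t|)^d}{N}\right),\qquad
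G(t)=\Tr[\rho^{3/4}A(t)\rho^{1/4}A].
\end{equation}
Once the two-point function has decayed, and as long as $|t|\ll L$, the OTOC is therefore carried by the
correlations of four different eigenstates, as was argued in \cite{FK}.

\subsection{Late times}

Huang, Brand\~ao and Zhang \cite{HBZ} computed the $1/N$ plateau of the four-point OTOC at infinite
temperature. They assumed non-degenerate gaps and, for general operators, ETH, and left higher orders
open. The vanishing of all orders is the statement that late-time operators are free. It has been
deduced from the full ETH in \cite{fava}, and proved for Wigner matrices in \cite{CES}.

For $n$ even and $\langle A_a\rangle=0$, let
\begin{equation}
\Omega(t)=A_1(t)\,A_2\,A_3(t)\,A_4\cdots A_{n-1}(t)\,A_n ,
\end{equation}
and let $\mathbb E_t$ be the infinite-time average. The spectrum is {\em non-resonant} at order $n$ if two
sums of $n$ levels are equal only when they contain the same indices with the same multiplicities.

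\state{Theorem 3}{Assume (\ref{norm}) and non-resonance at order $n$. Let $\eta_1$ be the maximum of $V+Q$
over single letters. Then
\begin{equation}
|\mathbb E_t\langle\Omega(t)\rangle|\le C_n\,\eta_1,\qquad\qquad
\mathbb E_t\sum_ip_i\,|\langle i|\Omega(t)|i\rangle|^2\le C_n\,\eta_1 .
\end{equation}
For regular operators on a translation-invariant lattice obeying (\ref{clust}), both are $O(1/N)$.}

{\em Proof.} Each term of $\langle\Omega(t)\rangle$ oscillates with frequency
$e_{i_1}-e_{i_2}+\dots-e_{i_n}$, so each position carries a sign. Non-resonance at order $n$ implies it at
lower orders. The term thus survives the time average exactly when every block of its pattern has as many
plus as minus signs. Hence $\mathbb E_t\langle\Omega(t)\rangle$ is a sum of equal-time diagrams
$D_\pi(A_1,\dots,A_n)$ over patterns with no singleton.

The second quantity is likewise a sum of diagrams for the list
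$(A_1,\dots,A_n,A_n^\dagger,\dots,A_1^\dagger)$. There are now $n$ signs of each kind, and the patterns
that survive are the balanced ones with $i_1=i_{n+1}$. Again they have no singleton.

If $\pi$ has no singleton, no $\sigma\ge\pi$ has one. Equation (\ref{mobius}) and Lemma 2 then bound each
diagram by $C_n\eta_1$, because $\nu=V+Q$ for operators of zero mean. On the lattice, $\eta_1\le C/N$ by
Lemma 3. $\square$

{\em For large $N$, freeness thus holds at almost all times and in almost all eigenstates, with no ETH
assumption.} The plateau found in \cite{HBZ} shows that the order $1/N$ is attained.

For exactly translation-invariant Hamiltonians non-resonance remains an assumption. It can be removed by
a small local random perturbation, which is the second ensemble considered in \cite{FK}. Almost all
translation-invariant nearest-neighbour rings of odd prime length have a simple spectrum \cite{KLW}. At
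such an $H$ the eigenprojectors, and hence $\eta_1$ and the norms in (\ref{norm}), are continuous in the
couplings. For local operators with their thermal means subtracted, $\eta_1\le 2C/N$ therefore holds in a
neighbourhood of $H$ among {\em all} nearest-neighbour Hamiltonians. Almost all of these are non-resonant
at every order \cite{LPC}, and so obey the $O(1/N)$ bounds. We have no lower bound on the size of this
neighbourhood.

\section{Conclusions}

The diagrammatic rules of the generalized ETH hold at all orders exactly when two of them hold for products
of operators: diagonal elements concentrate, and the simplest non-cactus diagram vanishes. The errors are of
the same order on both sides of this equivalence. Translation invariance and clustering enforce both
conditions at the optimal rate $1/N$, so that the window-averaged ansatz is a property of each such
Hamiltonian.

Since integrable models are included, the mere convergence of loops to free cumulants is not a sign of chaos.
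The signs of chaos are the finer properties that we have not proved: exponential smallness of $Q$, the
absence of exceptional eigenstates, and smoothness of ${\bf F}^{(n)}_\Delta$ as $\Delta\to0$. For the first of
these, (\ref{thm1b}) shows that it is enough to study a single diagram.

\appendix

\section{Counting of partitions}\label{app:count}

For $a<b$, removing edges $a$ and $b$ cuts the closed walk into two paths. The diagram is disconnected
exactly when these share no block, that is, when the arc $(a,b]=\{a+1,\dots,b\}$ is closed. If two of the
arcs $(a,b]$, $(b,b']$, $(a,b']$ are closed, so is the third, so $K(\pi)$ is a well-defined partition. It
determines the closed arcs and is determined by them. If $a<b<a'<b'$ and both $(a,a']$ and $(b,b']$ are
closed, their intersection $(b,a']$ is closed, and the four edges are in one class. Thus $K(\pi)$ is always
non-crossing. On $NC(n)$ this is the usual definition of the Kreweras complement.

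{\em Proof of (a).} For non-crossing $\sigma$ and any $\pi$,
\begin{equation}
\sigma\ge\pi\quad\Longleftrightarrow\quad K(\sigma)\le K(\pi).
\label{galois}
\end{equation}
The right side says that every arc closed for $\sigma$ is closed for $\pi$, which clearly follows from the
left. Conversely, the complement of a block of $\sigma$ is a union of arcs closed for $\sigma$, because
$\sigma$ is non-crossing. If these are closed for $\pi$, the block is a union of blocks of $\pi$.

As $K$ is a bijection of $NC(n)$, $\hat\pi$ exists and is unique. Applying (\ref{galois}) to $\pi$ and to
$\hat\pi$ gives the second claim, and in particular $\hat\pi\ge\pi$. It also gives
\begin{equation}
\sum_{\sigma\ge\pi}k_\sigma=\sum_{\tau\in NC(n),\ \tau\le K(\pi)}\ \prod_{\lambda\in\tau}\kappa(A_a:a\in\lambda).
\end{equation}
Since $K(\pi)$ is non-crossing, choosing $\tau$ means choosing independently a non-crossing partition of each
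of its classes. By (\ref{cum}) the sum is $M_\pi$.

{\em Proof of (b).} Since $\hat\pi\ge\pi$, it has no singleton. Every non-crossing partition has a block of
consecutive positions, so some $a$ and $a+1$ lie in the same block of $\hat\pi$. No closed arc separates
them, and $\{a\}$ is a class of $K(\hat\pi)=K(\pi)$.

{\em Proof of (c).} For $T_\pi$, rotation is the identity $p_iW_{ij}=(W^{[1]})_{ij}\,p_j$, merging is matrix
multiplication, and contraction is the sum over a Kronecker delta.

On $K(\pi)$, rotation relabels the edges. Merging identifies edges $a-1$ and $a$, which are in the same class.
Contraction erases edge $a$ and changes nothing else, because an arc bounded by two other edges contains both
or neither of the positions $a,a+1$. The invariance of $M_\pi$ follows, using for rotation the KMS relation
$\langle WY\rangle=\langle YW^{[1]}\rangle$.

Finally, $\hat\pi$ has the same closed arcs as $\pi$, hence the same singletons, so each move applies to it
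too. Each move preserves the non-crossing property. For contraction this is because the adjacent positions
$a,a+1$, and with them their blocks, lie in the same gap of any third block. The images of $\pi$ and $\hat\pi$
have the same $K$, so the moves commute with $\pi\to\hat\pi$, and $T_{\hat\pi}$ is invariant as well.

\section{Locality estimates}\label{app:loc}

{\em Clustering.} For an open chain of qubits with bounded finite-range interactions, not necessarily
translation invariant, the connected correlation of operators on two intervals at distance $R$ is at most
$c\|X\|\|Y\|e^{-R/c}$. This holds at every finite $\beta$, uniformly in the length \cite{BC}. Pairing site $x$
with $-x$ turns our ring into such a chain, and turns $B_r$ and the complement of $B_{2r}$ into intervals. This
gives (\ref{clust}) for $d=1$. In any dimension, the same bound holds below a threshold in $\beta$, with a
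prefactor proportional to the boundary of the smaller support \cite{kliesch}. That prefactor is polynomial in
$r$ and is absorbed by increasing $c$.

{\em Real time.} By the Lieb--Robinson bound \cite{LR}, if $X$ is supported in $B_r$, then $X(t)$ is within
$c(1+r)^d\|X\|e^{(v|t|-r)/c}$ of an operator supported in $B_{2r}$. If $O$ has range $1$, it follows, with new
constants $c$ and $v$, that $O(t)$ is within
\begin{equation}
c\,\min\big\{1,\,e^{(v|t|-r)/c}\big\}\le c\,e^{1-r/(c+v|t|)}
\label{LR}
\end{equation}
of an operator supported in $B_r$. So $O(t)$ has range $1+|t|$. Adjoints and products of a bounded number of
factors preserve the range, and real and imaginary shifts commute. Hence all the words in Theorem 2 have range
$1+t$.

{\em Imaginary time.} Let $O$ have a fixed finite support. In a finite-range chain, for bounded complex $z$,
the operator $e^{-zH}Oe^{zH}$ is bounded and has tails that decay faster than exponentially, uniformly in the
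length \cite{araki}. After folding the ring, this shows that $O$ is regular for $d=1$.

In any dimension, the $k$-fold commutator of $H$ with $O$ is supported in $B_{c(k+1)}$ and has norm at most
$c^{k+1}k!$, since at step $j$ only $O(j)$ terms of $H$ meet the support of a given nested commutator. For small
$\beta$ the series for $O^{[s]}$, $|s|\le4$, converges geometrically, and $O$ is regular.

For any $d$ and $\beta$, let $\tilde O=\int dt\,\phi(t)\,O(t)$ with $\phi$ a Gaussian of fixed width. Shifting the
contour gives $\tilde O^{[s]}=\int dt\,\phi(t-i\beta s)\,O(t)$, and $|\phi(t-i\beta s)|\le C\phi(t)$ for $|s|\le4$.
Integrating the left side of (\ref{LR}) against $\phi$ shows that $\tilde O$ is regular.

\end{document}
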